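\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bx}{\mathbf x}
\newcommand{\bd}{\mathbf d}
\newcommand{\tG}{\widetilde G}
\newcommand{\tT}{\widetilde T}
\newcommand{\tH}{\widetilde H}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

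\begin{document}

\title[Theta Functions and Gauss Sums of Arbitrary Order]{Theta Functions on Symplectic and Spin Covers and Gauss Sums of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the theta functions on the $(4r+2)$-fold cover of $\Sp_{2r}$ and on the $2r$-fold cover of $\Spin_{2r}$, in every rank $r$, over a number field with enough roots of unity. We evaluate a family of their Whittaker coefficients that the Hecke relations leave undetermined. Each is an explicit finite sum of products of Gauss sums and residue symbols, with weights that depend only on classes at the bad places. This gives a series of identities of the kind foreseen by Friedberg and Ginzburg, one for each order $N\ge 3$ of Gauss sums.
\end{abstract}

\maketitle

\section{Introduction}

We do two things in this paper. First, we prove an averaging formula that recovers a degenerate Whittaker coefficient of a metaplectic theta function from its generic coefficients. Second, we use the formula to evaluate coefficients of the theta functions on two infinite families of covering groups.

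\subsection{General theory}

A theta function on an $n$-fold cover of a split group is a residue of a Borel Eisenstein series. Its Whittaker coefficients satisfy the periodicity and Hecke relations of Kazhdan and Patterson \cite{KP}, which Gao \cite{G} extended to general groups. For a few values of $n$, depending on the group, these relations determine the coefficients. For larger $n$ they do not, and finding the remaining coefficients is a long-standing problem.

Fix an integer $N\ge3$. We consider the following $n$-fold covers.
\[
\begin{array}{c|c|c|c|c|c|c}
 & N & n & Q=n/N & r' & G' & G\\ \hline
\text{Case C} & 2r+1 & 4r+2 & 2 & r & \Sp_{2r} & \Sp_{2r+2}\\
\text{Case D} & 2r & 2r & 1 & r-1 & \Spin_{2r} & \Spin_{2r+2}
\end{array}
\]
The ground field $F$ is a number field containing the $2n$-th roots of unity, and $S$ is a finite set of bad places.

A theta function on $G$ has normalized Whittaker coefficients $c_\xi$, where $\xi=(\xi_0,\dots,\xi_r)$ has one entry in $F$ for each simple root. Theorem \ref{thm:average} states that
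\[
c_{(0,1,\dots,1)}=\kappa\sum_{\eta\in F^\times/F^{\times N}}c_{(\eta,1,\dots,1)}
\]
for a constant $\kappa$. The left side is a generic coefficient of a theta function on the smaller group $G'$. The sum on the right is finite, and the Hecke relations for $G$ suffice to evaluate its terms.

To prove this, we restrict a Fourier coefficient of the theta function to a subgroup $\SL_2$. Its constant term on $\SL_2$ contains both sides of the formula. For the degrees in the table, the degenerate part lies at the centre of symmetry of the Eisenstein series on $\SL_2$. The intertwining operator is a negative scalar there, so the degenerate part is a nonzero multiple of a residue of the Mellin transform of the generic part.

\subsection{Two families of examples}

Let $m_1,\dots,m_{r'}$ be pairwise coprime squarefree $S$-integers. Let $\tau(m_1,\dots,m_{r'})$ be the normalized coefficient of a theta function on $G'$ with index
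\begin{equation}\label{eq:index}
\xi(m)=\begin{cases}(m_1,\dots,m_{r-1},m_r^2)&\text{in Case C},\\ (m_1,\dots,m_{r-1},m_{r-1})&\text{in Case D}.\end{cases}
\end{equation}
The inducing datum is required to have a specified central behaviour (Definition \ref{def:datum}).

Our main result, Theorem \ref{thm:main}, writes $\tau(m_1,\dots,m_{r'})$ as an explicit sum over the factorizations $m_k=d_kd_{-k}$. Let $\gamma_j$ be the normalized Gauss sum of the $j$-th power of the $n$-th power residue symbol, so that $\gamma_Q$ has order $N$. If a prime $\pi$ is an $n$-th power at the places in $S$ and is placed in position $k$, the theorem gives
\[
\tau(1,\dots,\pi,\dots,1)=2\,\overline{\gamma_Q(\pi)\gamma_{2Q}(\pi)\cdots\gamma_{kQ}(\pi)}\;\tau(1,\dots,1).
\]
If $m$ is a product of distinct primes of this kind, it gives
\[
\tau(m,1,\dots,1)=\tau(1,\dots,1)\sum_{de=m}\overline{\gamma_Q(d)\gamma_Q(e)}.
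\]
Thus, for every $N\ge3$, the square of Kubota's series of $N$-th order Gauss sums appears among the coefficients of a theta function. The Hecke relations do not connect these coefficients with $\tau(1,\dots,1)$.

For $N=4$, where $G'=\SL_2\times\SL_2$, the last identity has the form conjectured by Patterson \cite{P} for squares of quartic theta coefficients. For $N=3$ it has the form conjectured by Chinta, Friedberg and Hoffstein \cite{CFH} for sextic coefficients at squares. Those two conjectures were refined and tested numerically in \cite{EP} and \cite{BH}, and were verified over rational function fields in \cite{H} and \cite{CFH}. Our concern here is with arbitrary $N$.

The closest earlier work is that of Friedberg and Ginzburg \cite{FG1}. They proposed that each of the two conjectures begins a series of relations. In particular, they expected coefficients on the $(4r+2)$-fold cover of $\Sp_{2r}$ to be given by Gauss sums of order $2r+1$, with analogues for orthogonal groups. Their results in \cite{FG1} and \cite{FG2} concern functions built by descent from other covers, which are only conjectured to be theta functions. We work with the theta functions themselves, and we do not address that conjecture.

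Several of our tools are borrowed. The unfolding in \S\ref{sec:average} is the root exchange of Ginzburg, Rallis and Soudry \cite{GRS}. For $N=4$ the period is a Shalika period, which was used on covers of $\GL_4$ in \cite{FG3}. The appendix adapts Zagier's form of the Rankin--Selberg method \cite{Z}.

The theorem has two limitations. It treats indices in one square class only, as \eqref{eq:index} shows. Also, we do not compute the weights at $S$. They form a finite list independent of $m$, but we do not prove that they are nonzero.

\section{General Notation and Background}\label{sec:notation}

We regard the group $\mu_n$ of $n$-th roots of unity in $F$ as a subgroup of $\C^\times$. The field $F$ is totally complex. Let $\A=F_\infty\times\A_f$ be its adele ring, and fix a nontrivial character $\psi$ of $F\backslash\A$. For an algebraic group $X$, put $[X]=X(F)\backslash X(\A)$.

Let $S$ be a finite set of places containing the infinite places and those dividing $n$. We assume that $\psi_v$ has conductor $\cO_v$ for $v\notin S$ and that the ring $\fo$ of $S$-integers is principal. Let $S_f$ be the set of finite places in $S$, and write $\A=F_S\times\A^S$. For $d\in\fo$, put $|d|=\#(\fo/d\fo)$. Additive measures give volume one to each $\cO_v$ and to $F\backslash\A$. Multiplicative measures give volume one to each $\cO_v^\times$.

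The $n$-th Hilbert symbol is normalized by $(x,u)_v=\leg uv^{v(x)}$ for $v\notin S$ and $u\in\cO_v^\times$. Since $-1$ is an $n$-th power, $(x,x)_v=(-1,x)_v=1$. We use the following consequence of class field theory: for $\ell\mid n$, the group $\fo^\times F_S^{\times\ell}$ is its own annihilator under $(\ ,\ )_S^{n/\ell}$.

For $v\notin S$ with residue field $\mathbb F_v$ of order $q$, and for $v(x)=-1$, let
\[
\gamma_{j,v}(x)=q^{-1/2}\sum_{u\in\mathbb F_v^\times}\leg uv^j\psi_v(ux).
\]
For squarefree $d\in\fo$, let
\[
\gamma_j(d)=\prod_{v\mid d}\gamma_{j,v}(1/d)=|d|^{-1/2}\sum_{u\in(\fo/d\fo)^\times}\leg ud^j\psi_S(u/d).
\]
If $n\nmid j$, then $\gamma_{-j}=\overline{\gamma_j}=\gamma_j^{-1}$. If $n\nmid 2j$, the Davenport--Hasse relation gives
\begin{equation}\label{eq:DH}
\gamma_j(d)\gamma_{j+n/2}(d)=\leg 4d^{-j}\gamma_{2j}(d)\gamma_{n/2}(d).
\end{equation}
Call a function of $d$ \emph{$S$-local} if it depends only on the class of $d$ in $F_S^\times/F_S^{\times n}$ and equals $1$ on the trivial class. By reciprocity, $\leg ud$ is $S$-local for $u\in\fo^\times$. By Weil's product formula \cite{W}, so is $\gamma_{n/2}(d)$.

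Let $T$ be a split maximal torus of $G$, with the usual coordinates $e_0,\dots,e_r$. The simple roots are $\alpha_i=e_i-e_{i+1}$ for $i<r$, together with $\alpha_r=2e_r$ in Case C and $\alpha_r=e_{r-1}+e_r$ in Case D. Let $U$ be the corresponding maximal unipotent subgroup, $Y$ the coroot lattice, $\rho$ half the sum of the positive roots, and $w_0$ the longest Weyl element. The subgroup $G'$ is generated by the root groups that do not involve $e_0$. Primes denote objects attached to $G'$. Put
\[
(y|\tilde y)=Q\sum_i y_i\tilde y_i,\qquad Q_\alpha=\tfrac12(\alpha^\vee|\alpha^\vee),\qquad n_\alpha=n/Q_\alpha .
\]
Then $(\alpha^\vee|y)=Q_\alpha\langle\alpha,y\rangle$. We have $n_\alpha=N$ for $\alpha=e_i\pm e_j$, and $n_\alpha=2N$ for $\alpha=2e_i$.

Half the sum of the positive coroots is $\rho^\vee=\sum_i(N/2-i)e_i$. Define the weight
\[
s^\circ=\sum_i(1/2-i/N)e_i .
\]
Then $n_\alpha\langle s^\circ,\alpha^\vee\rangle$ is the height of $\alpha$, and $w_0s^\circ=-s^\circ$. For $t\in T(\A)$, put $\nu(t)=|t|^{\rho-s^\circ}$.

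Let $\tG(\A)$ be Matsumoto's $n$-fold cover, with Steinberg's generators $x_\alpha(b)$, $w_\alpha$ and $h_\alpha(a)$; see \cite{Ma} and \cite{St}. For an idele $a$ and $y=\sum k_i\alpha_i^\vee$, put $a^y=\prod h_{\alpha_i}(a^{k_i})$. Because $-1$ is an $n$-th power, $y\mapsto a^y$ is a Weyl-equivariant homomorphism. We have
\[
a^yb^y=(a,b)^{(y|y)/2}(ab)^y,\qquad [a^y,b^{\tilde y}]=(a,b)^{(y|\tilde y)},
\]
and, taking $w_\alpha=w_\alpha(-1)$,
\begin{equation}\label{eq:bruhat}
w_\alpha x_\alpha(b)=x_\alpha(-b^{-1})\,b^{-\alpha^\vee}x_{-\alpha}(b^{-1}).
\end{equation}
The cover splits over $G(F)$, over unipotent subgroups, over $G(F_\infty)$, and over $K_v=G(\cO_v)$ for $v\notin S$. A function on a cover is \emph{genuine} if the central roots of unity act on it by multiplication.

Let $\Lambda=N\Z^{r+1}\subset Y$. This lattice contains every $n_\alpha\alpha^\vee$, and $a^y$ is central in $\tT(\A)$ for $y\in\Lambda$.

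In Case C, let $\omega$ be the Weil representation of the double cover of $\SL_2(\A)$ in which $x(b)$ multiplies $\varphi(x)$ by $\psi(bx^2)$. Define $\chi$ by
\[
\omega(h(a))\varphi(x)=\chi(a)|a|^{1/2}\varphi(ax).
\]
This function takes the values $\pm1$. It is invariant under squares, under $F^\times$, and under $\cO_v^\times$ for $v\notin S$. In Case D, put $\chi=1$. In both cases, let
\[
\chi_y(a)=\chi(a)^{(\sum y_i)/N}\qquad(y\in\Lambda).
\]
This is Weyl invariant in $y$, and it is trivial for $y=n_\alpha\alpha^\vee$ and for $y\in nY$.

We use the theory of Eisenstein series on finite central covers \cite{MW}, in particular the following facts.
\begin{itemize}
\item[\textbf{E1.}] A Borel Eisenstein series continues meromorphically, and its singularities are those of its constant term $\sum_wM(w)f_s$ along $U$. In rank one, the series and $M(w)$ are holomorphic on the unitary axis.
\item[\textbf{E2.}] An automorphic form whose cuspidal components all vanish is zero. Hence a linear combination of translates of residues of Borel Eisenstein series is determined by its constant term along $U$. The same holds for its constant term along any standard parabolic subgroup.
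\end{itemize}

\section{Theta functions: general theory}\label{sec:theta}

Everything in this section applies to $G'$ as well as to $G$. The periodicity and Hecke relations are those of \cite{KP} and \cite{G}. We prove them in the normalization that we need.

\subsection{The construction}

\begin{definition}\label{def:datum}
A \emph{datum} for $G$ is a genuine function $\Psi$ on $\tT(F_S)$ such that
\[
\Psi(u^yt)=\Psi(t)\quad(u\in\fo^\times,\ y\in Y),\qquad
\Psi(a^yt)=\chi_y(a)\Psi(t)\quad(a\in F_S^\times,\ y\in\Lambda).
\]
\end{definition}

Since $\fo$ is principal, $\Psi$ extends uniquely to a function on $T(F)\backslash\tT(\A)$ that is right invariant under $T(\cO_v)$ for $v\notin S$. The second condition then holds for all ideles $a$, and $\Psi$ is invariant under $T(F_\infty)$.

Let $U^\circ=\prod_{v\in S_f}U(\cO_v)$. Let $K^\flat$ be the product of the standard maximal compact subgroup of $G(F_\infty)$ and the groups $K_v$ with $v\notin S$. For a complex weight $s$, define
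\[
f_s(u\,t\,w_0\,u^\circ k)=\Psi(t)|t|^{\rho+s}\qquad(u\in U(\A),\ t\in\tT(\A),\ u^\circ\in U^\circ,\ k\in K^\flat),
\]
and let $f_s$ be zero elsewhere. Let $E(g,s)$ be the associated Eisenstein series.

Suppose that $S_1\supset S$ is finite and $g\in\tG(F_{S_1})$. By the Gindikin--Karpelevich formula, $M(w)f_s(g)$ is the intertwining integral over the places in $S_1$, multiplied by
\begin{equation}\label{eq:GK}
\prod_{\alpha>0,\ w\alpha<0}\frac{\zeta_F^{S_1}(n_\alpha\langle s,\alpha^\vee\rangle)}{\zeta_F^{S_1}(n_\alpha\langle s,\alpha^\vee\rangle+1)}.
\end{equation}
That integral converges absolutely near $s^\circ$, and only the simple roots give poles of \eqref{eq:GK} at $s^\circ$.

Write $\Res$ for the value at $s^\circ$ after multiplication by $\prod_i\langle s-s^\circ,\alpha_i^\vee\rangle$. By \textbf{E1}, the \emph{theta function}
\[
\Theta(g)=\Res E(g,s)
\]
is defined. Only $w_0$ inverts every simple root, so the constant term of $\Theta$ is $\Theta_U=\Res M(w_0)f_s$. It follows that
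\begin{equation}\label{eq:const}
\Theta_U(a^yg)=\chi_y(a)\nu(a^y)\Theta_U(g)\qquad(a\in\A^\times,\ y\in\Lambda).
\end{equation}

\subsection{Periodicity}

\begin{lemma}\label{lem:eigen}
Let $v\notin S$, let $\varpi$ be a uniformizer at $v$, and let $y\in\Lambda$ be dominant. Then
\[
\int_{U(\cO_v)}\Theta(gu\varpi^y)\,du=\chi_y(\varpi)\nu(\varpi^y)\Theta(g).
\]
\end{lemma}

\begin{proof}
The left side is the residue attached to a family of sections that are right invariant under the Iwahori subgroup at $v$. By \eqref{eq:const}, the constant terms of the two sides agree when $g_v\in U(F_v)\tT(F_v)$. By \textbf{E2}, it is enough to show that the constant term of the left side is right $K_v$-invariant.

We begin in rank one. Let $\phi$ be an Iwahori-invariant genuine function on the cover of the group $\SL_2(F_v)$ of a simple root $\alpha$. Assume that
\[
\phi(x_\alpha(b)a^{n_\alpha\alpha^\vee}g)=|a|^{n_\alpha+1}\phi(g).
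\]
We compute $M\phi(g)=\int\phi(w_\alpha x_\alpha(b)g)\,db$ by \eqref{eq:bruhat}. Among the shells $v(b)=-i<0$, only those with $n_\alpha\mid i$ survive the integration over units. Their total weight is $(1-q^{-1})\sum_{j\ge1}q^{-j}=q^{-1}$. Hence
\[
M\phi(1)=\phi(w_\alpha)+q^{-1}\phi(1),\qquad
M\phi(w_\alpha)=q^{-1}\phi(1)+(1-q^{-1}+q^{-1})\phi(w_\alpha).
\]
These are equal, so $M\phi$ is spherical.

In general, for any simple $\alpha$, factor the local operator $M_v(w_0)$ so that $M_v(w_\alpha)$ is applied last. At $s^\circ$, this last operator has the parameter $1/n_\alpha$ just considered. So if $\phi$ is Iwahori invariant, then for $t\in\tT(F_v)$ the function $w\mapsto M_v(w_0)\phi(tw)$ on the Weyl group is left invariant under every simple reflection. It is therefore constant, which gives the required invariance.
\end{proof}

For a family $\xi=(\xi_\alpha)$ of elements of $F$ indexed by the simple roots, let $\psi_\xi(u)=\psi(\sum\xi_\alpha u_\alpha)$ and
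\[
W_\xi(g)=\int_{[U]}\Theta(ug)\overline{\psi_\xi(u)}\,du .
\]
The torus acts on indices by $(t\xi)_\alpha=\alpha(t)\xi_\alpha$. For $t\in\tT(\A_f)$, let $\Delta_\xi(t)=1$ if $\psi_v(\xi_\alpha\alpha(t_v)\cO_v)=1$ for all simple $\alpha$ and all finite $v$. Otherwise let $\Delta_\xi(t)=0$.

Let $f^\circ$ be the normalized spherical section on $G(F_\infty)$ with parameter $s^\circ$. The Jacquet integral
\[
J_\xi(g)=\int_{U(F_\infty)}f^\circ(w_0ug)\overline{\psi_\xi(u)}\,du
\]
converges absolutely and satisfies $J_\xi(tg)=\nu(t)J_{t\xi}(g)$. It is not identically zero, because $J_{t\xi}(1)$ has a positive limit as $t\xi\to0$.

\begin{proposition}\label{prop:c}
For each $\xi$, there is a unique function $c_\xi$ on $\tT(\A_f)$ such that
\begin{align}
W_\xi(tg)&=\Delta_\xi(t)\nu(t)c_\xi(t)J_\xi(g)&&(g\in G(F_\infty)),\label{eq:W}\\
c_\xi(a^yt)&=\chi_y(a)c_\xi(t)&&(a\in\A_f^\times,\ y\in\Lambda).\label{eq:period}
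\end{align}
It is right invariant under $T(\cO_v)$ for $v\notin S$, and $c_{\delta\xi}(t)=c_\xi(\delta t)$ for $\delta\in T(F)$. If every $\xi_\alpha$ lies in $\fo$, then $c_\xi(1)=\Res Z_\xi(s)$, where
\[
Z_\xi(s)=\int_{U(\A^S)}f_s(w_0u)\overline{\psi_\xi(u)}\,du .
\]
\end{proposition}

\begin{proof}
At the places in $S_f$, the section $f_s$ is supported on the big cell. Hence the $\xi$-th coefficient of $E$ at $tg$ is
\[
\int_{U(\A)}f_s(w_0utg)\overline{\psi_\xi(u)}\,du,
\]
even when $\xi$ is degenerate.

The archimedean integration gives the Jacquet integral. At $S_f$, conjugate $u$ by $t$. The integration there gives $|t_S|^{2\rho}$ times the factors of $\Delta_\xi(t)$ at $S_f$. What remains is
\[
\int_{U(\A^S)}f_s(w_0t_Sut^S)\overline{\psi_\xi(u)}\,du .
\]
This has the periodicity at $S_f$ that \eqref{eq:W} and \eqref{eq:period} require. It has at most the poles of $E$ near $s^\circ$, since $t_S$ and $g$ can be chosen to make the other factors nonzero.

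At $v\notin S$, right $U(\cO_v)$-invariance gives the support condition. On that support, Lemma \ref{lem:eigen} gives the periodicity. Every $t$ can be moved into the support by elements $a^y$ with $y\in\Lambda$. This proves existence, uniqueness and the last formula. The identity $c_{\delta\xi}(t)=c_\xi(\delta t)$ follows from $W_{\delta\xi}(g)=W_\xi(\delta g)$ and the product formula.
\end{proof}

In rank one, $Z_\xi$ is Kubota's Dirichlet series of Gauss sums.

\subsection{The Hecke relations}

Let $\{\cdot\}$ denote the fractional part.

\begin{lemma}\label{lem:hecke}
Let $v\notin S$, and let $\alpha$ be a simple root with $\xi_\alpha\ne0$. Put $A=\xi_\alpha\alpha(t_v)$ and $j=v(A)+1$. If $n_\alpha\mid j$, then $c_\xi(t)=0$. Otherwise, for each $x\in F_v^\times$ with $v(x)=j$,
\[
c_\xi(t)=q^{1/2-\{j/n_\alpha\}}\,\gamma_{Q_\alpha j,v}(A/x)\,c_\xi(t\,x^{-\alpha^\vee}).
\]
\end{lemma}

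\begin{proof}
We have $\langle\alpha,\Lambda\rangle=n_\alpha\Z$. By \eqref{eq:period}, we may assume that $1\le j\le n_\alpha$ and $\Delta_\xi(t)=1$. We suppress the archimedean variable.

Choose a dominant $y\in nY$ with $\langle\alpha,y\rangle>j$. The element $w_\alpha\in K_v$ fixes $\Theta$ and permutes the positive root groups other than that of $\alpha$. So Lemma \ref{lem:eigen} gives
\[
\nu(\varpi^y)W_\xi(t)=\int_{\cO_v}W_\xi(t\,w_\alpha x_\alpha(b)\varpi^y)\,db .
\]
If $v(b)\ge\langle\alpha,y\rangle$, the integrand is $W_\xi(t\varpi^{s_\alpha y})=0$. Otherwise, by \eqref{eq:bruhat}, it is
\[
\psi_v(-A/b)\,W_\xi(t\,b^{-\alpha^\vee}\varpi^y).
\]
The shells with $v(b)>j$ contribute nothing, as one sees by integrating over cosets of $1+\varpi\cO_v$. Therefore
\[
c_\xi(t)=\sum_{i=0}^j\int_{v(b)=i}\psi_v(-A/b)\,|b|^{1/n_\alpha-1}c_\xi(t\,b^{-\alpha^\vee})\,db .
\]

On the $i$-th shell, replacing $b$ by $b/u$ for a unit $u$ multiplies the last factor by $\leg uv^{Q_\alpha i}$. So the term $i=0$ is $(1-q^{-1})c_\xi(t)$, and the terms $0<i<j$ vanish. The term $i=j$ is
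\[
q^{-1/2-j/n_\alpha}\gamma_{Q_\alpha j,v}(A/x)\,c_\xi(t\,x^{-\alpha^\vee}).
\]
For $j<n_\alpha$, this proves the formula. For $j=n_\alpha$, it gives $c_\xi(t)=-q^{-1}c_\xi(t)$.
\end{proof}

\begin{corollary}\label{cor:vanish}
Assume that no $\xi_\alpha$ is zero. For $v\notin S$, let $\lambda$ be the coweight with $\langle\alpha,\lambda\rangle=v(\xi_\alpha\alpha(t_v))$ for all simple $\alpha$. If $n_\beta\mid\langle\beta,\lambda+\rho^\vee\rangle$ for some root $\beta$, then $c_\xi(t)=0$.
\end{corollary}

\begin{proof}
An application of Lemma \ref{lem:hecke} either gives zero or replaces $\lambda+\rho^\vee$ by its reflection in $\alpha$. A suitable sequence of such reflections makes $\beta$ simple.
\end{proof}

\begin{corollary}\label{cor:global}
Let $d\in\fo$ be squarefree, and suppose that $\xi_\alpha=\eta d^{j-1}$, where $\eta$ is a unit at the primes dividing $d$ and $n_\alpha\nmid j$. For $t\in\tT(F_{S_f})$,
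\[
c_\xi(t)=|d|^{1/2-\{j/n_\alpha\}}\,\gamma_{Q_\alpha j}(d)\leg{\eta}{d}^{-Q_\alpha j}c_{d^{-j\alpha^\vee}\xi}\bigl((d^{j\alpha^\vee})_{S_f}\,t\bigr).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:hecke} with $x=d^j$ at each $v\mid d$. Then use $c_{\delta\xi}(t)=c_\xi(\delta t)$ with $\delta=d^{-j\alpha^\vee}$.
\end{proof}

\section{Degenerate coefficients}\label{sec:average}

In this section, $\Theta$ is a theta function on $G$. For $\eta\in F$, a subscript $\eta$ stands for the index $(\eta,1,\dots,1)$.

\subsection{Some subgroups}

For $0\le i\le r'$, let $U_i$ be the maximal unipotent subgroup defined by the ordering
\[
e_1,\dots,e_i,e_0,e_{i+1},\dots,e_r .
\]
For $i\ge1$, let $A_i$ be $U_i$ with the root $e_i-e_0$ omitted. Then $A_1$ is $U$ with $\alpha_0$ omitted. For $i<r'$, the group $A_{i+1}$ is $U_i$ with $e_0-e_{i+1}$ omitted. The formula $\psi(u)=\psi(u_{\alpha_1}+\dots+u_{\alpha_r})$ defines a character of each $[A_i]$.

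Let $V$ be the unipotent radical of the parabolic subgroup containing $U_{r'}$ whose Levi factor has roots $\pm2e_0$ in Case C and $\pm e_0\pm e_r$ in Case D. We now define a subgroup $H\cong\SL_2$ of this Levi factor, with upper unipotent subgroup $U_H$ and diagonal elements $z(a)$.

In Case C, $H$ is the subgroup of the root $2e_0$, and $z(a)=a^{e_0}$. The group $V$ has a Heisenberg quotient with roots $e_r\pm e_0$ and $2e_r$. The Weil representation extends to $V(\A)\rtimes\tH(\A)$ so that $x_{e_r-e_0}(b)$ translates by $b$ and
\[
\omega(u)\varphi(0)=\psi(u)\varphi(0)\qquad(u\in A_r(\A)).
\]
Put $\theta_\varphi(g)=\sum_{x\in F}\omega(g)\varphi(x)$.

In Case D, the formula for $\psi(u)$ also defines a character of $[V]$. Let $H$ be its stabilizer in the group $\Spin_4$ of the roots $\pm e_0\pm e_r$. The group $U_H$ consists of the elements $x_{e_0-e_r}(b)x_{e_0+e_r}(\pm b)$, with a fixed sign, and $z(a)=a^{2e_0}$. In this case, we read every factor $\omega(h)\varphi$ below as $1$ and put $\theta_\varphi(vh)=\psi(v)$.

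Let $\ell=n/2$. In both cases,
\[
z(a^\ell)=a^{Ne_0},\qquad \nu(z(a))=|a|^\sigma,
\]
where $\sigma=r+1/2$ in Case C and $\sigma=2r-1$ in Case D. For $x\in\A^{r'}$, put $\bx(x)=\prod_ix_{e_i-e_0}(x_i)$.

\subsection{Integration over $\bx$}

Let $\varphi=\varphi_\infty\varphi_f$, where $\varphi_\infty$ is a Gaussian and $\varphi_f$ is the characteristic function of $\prod\cO_v$. Let $\Theta^*$ be a finite linear combination of right translates of $\Theta$, and let $W_\eta^*$ be its coefficients.

\begin{lemma}\label{lem:x}
The following statements hold.
\begin{enumerate}
\item Let $k$ range over a compact set. There is a constant $C$ such that
\[
|W^*_\eta(z(a)\bx(x)k)|\le\|z(a)\|^C\,\Phi\bigl(x,\eta\,\alpha_0(z(a))\bigr),
\]
where $\Phi$ is compactly supported at the finite places and rapidly decreasing at infinity. The same bound holds for $J_1$ on $G(F_\infty)$, with $|a|^\sigma$ in place of $\|z(a)\|^C$.
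\item Given $t\in\tT(\A_f)$, one can choose $\Theta^*$ so that, for all $\eta$, $a$ and $g\in G(F_\infty)$,
\[
\int_{\A_f^{r'}}W^*_\eta(z(a)\bx(x)g)\,\overline{\varphi_f(x_{r'})}\,dx=W_\eta(z(a)tg).
\]
\item There is $g\in G(F_\infty)$ such that $\int J_0(\bx(x)g)\overline{\varphi_\infty(x_{r'})}\,dx\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta_i=e_0-e_{i+1}$ for $i<r'$, and let $\beta_{r'}=e_0+e_r$. Let $W$ be any function that transforms on the left by $\psi_\eta$. If $x_j=0$ for all $j>i$, the commutator relations give
\begin{equation}\label{eq:comm}
W(z(a)\bx(x)x_{\beta_i}(b)g)=\psi(\epsilon_ix_ib)\,W(z(a)\bx(x)g),\qquad \epsilon_i\in\{\pm1,\pm2\}.
\end{equation}
Likewise, $W(z(a)x_{\alpha_0}(b)g)=\psi(\eta\,\alpha_0(z(a))b)\,W(z(a)g)$.

For (1), all right derivatives of $W_\eta^*$ at $z(a)g$ are $O(\|z(a)\|^C\|g\|^C)$, with one exponent $C$. All right derivatives of $J_1$ at $z(a)g$ are $O(|a|^\sigma\|g\|^C)$, since they are dominated by $M(w_0)f^\circ$.

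Take $b$ small in \eqref{eq:comm} at the finite places, and differentiate in $b$ at the infinite places. This gives compact support and rapid decay in $x_{r'}$. Continue with $x_{r'-1},\dots,x_1$, and finally with $\eta\,\alpha_0(z(a))$. At each step, the coordinates already treated are absorbed into $g$. This costs a polynomial factor, which the decay already proved makes up.

For (2), start with the translate of $\Theta$ by $t$. For $i=1,\dots,r'$ in turn, convolve the current function on the right with a Schwartz function on $x_{\beta_i}(\A_f)$. By \eqref{eq:comm}, we may arrange that this multiplies its coefficients by the normalized characteristic function of a small subgroup in the variable $x_i$. Choose that subgroup so small that $x_{e_i-e_0}$ maps it into the stabilizer of the current function. Then the integration over $x_i$ undoes the $i$-th step.

For (3), suppose that the integral vanishes for every $g$. Replace $g$ by $x_{\beta_{r'}}(b)g$. By \eqref{eq:comm} and Fourier inversion, the integral over $x_1,\dots,x_{r'-1}$ with $x_{r'}=0$ also vanishes for every $g$. Repeating this gives $J_0=0$, a contradiction.
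\end{proof}

\subsection{A constant term on $\SL_2$}

Define
\[
\cF(h)=\int_{[V]}\Theta^*(vh)\,\overline{\theta_\varphi(vh)}\,dv .
\]
This is a smooth function of uniform moderate growth, left invariant under $H(F)$. It is genuine for the cover of $\SL_2(\A)$ whose symbol is $(a,b)^{1-n/2}$ in Case C and $(a,b)^2$ in Case D. In both cases, the symbol has exact order $\ell$. Put
\[
\cF_\eta(h)=\int_{\A^{r'}}W_\eta^*(\bx(x)h)\,\overline{\omega(h)\varphi(x_{r'})}\,dx .
\]
The space $I(0)$ in the next statement is defined in the appendix.

\begin{proposition}\label{prop:unfold}
The constant term of $\cF$ along $U_H$ is $\cF_0+\cR$, where $\cR=\sum_{\eta\ne0}\cF_\eta$. The function $\cF_0$ lies in $I(0)$, and $\cR$ is rapidly decreasing in the cusp. Moreover,
\begin{equation}\label{eq:scale}
\cF_\eta(z(a)h)=\chi(a)|a|^{1-\sigma}\int_{\A^{r'}}W_\eta^*(z(a)\bx(x)h)\,\overline{\omega(h)\varphi(x_{r'})}\,dx .
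\end{equation}
\end{proposition}

\begin{proof}
Write $\Theta^*_A$ for the Fourier coefficient of $\Theta^*$ along a group $A$ with respect to $\psi$.

Let $i<r'$. Expand $\Theta^*_{A_i\cap A_{i+1}}$ along the root $\beta_i$. By the commutator relation behind \eqref{eq:comm},
\[
\Theta^*_{A_i\cap A_{i+1}}(g)=\sum_{x\in F}\Theta^*_{A_i}(x_{e_i-e_0}(x)g).
\]
Integrating over $x_{e_i-e_0}(F\backslash\A)$ gives
\[
\Theta^*_{A_{i+1}}(g)=\int_\A\Theta^*_{A_i}(x_{e_i-e_0}(x)g)\,dx .
\]
In Case D, the same argument applies with $i=r'$ and with $VU_H$ in place of $A_{i+1}$. In Case C, we have $VU_H=U_r$, and we unfold the sum that defines $\theta_\varphi$. In both cases, the constant term of $\cF$ is
\[
\int_\A\Theta^*_{A_{r'}}(x_{e_{r'}-e_0}(x)h)\,\overline{\omega(h)\varphi(x)}\,dx .
\]
Finally, expansion along $\alpha_0$ gives $\Theta^*_{A_1}=\sum_{\eta\in F}W_\eta^*$.

Combining these identities gives $\sum_\eta\cF_\eta$. Lemma \ref{lem:x}(1) justifies the interchanges and shows that $\cR$ is rapidly decreasing.

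Each $\cF_\eta$ is left invariant under $U_H(\A)$. Indeed, $\bx(x)$ conjugates $u\in U_H(\A)$ into $A_1(\A)$, and the resulting value of $\psi$ is the factor by which $\omega(u)$ multiplies $\varphi(x_{r'})$.

To prove \eqref{eq:scale}, move $z(a)$ past $\bx(x)$. The Jacobian is $|a|^{-r}$ in Case C and $|a|^{-2(r-1)}$ in Case D. In Case C, the Weil representation contributes a further factor $\chi(a)|a|^{1/2}$.

Let $P$ be the standard parabolic subgroup whose Levi factor has derived group $G'$. Then $W_0^*$ is a Fourier coefficient of the constant term of $\Theta^*$ along $P$. The element $a^{Ne_0}$ is central in the cover of the Levi factor. So \eqref{eq:const} and \textbf{E2} give
\[
W_0^*(z(a^\ell)g)=\chi(a)|a|^{\ell\sigma}W_0^*(g).
\]
Since $\chi(a^\ell)=\chi(a)$, formula \eqref{eq:scale} now gives $\cF_0(z(a^\ell)h)=|a|^\ell\cF_0(h)$. It also shows that $\cF_0$ is left invariant under $z(F^\times)$. Thus $\cF_0\in I(0)$.
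\end{proof}

\subsection{The averaging formula}

\begin{theorem}\label{thm:average}
There is a constant $\kappa$ such that, for all $t\in\tT(\A_f)$,
\[
c_0(t)=\kappa\sum_{\eta\in F^\times/F^{\times N}}c_\eta(t).
\]
Only finitely many terms are nonzero.
\end{theorem}

\begin{proof}
For $b\in F^\times$, Proposition \ref{prop:c} with $\delta=b^{Ne_0}$ gives $c_{\eta b^N}=c_\eta$. So the terms are well defined.

At almost all places $v$, the coweight in Corollary \ref{cor:vanish} is $v(\eta)e_0$. Its sum with $\rho^\vee$ pairs with the roots $e_0\mp e_i$ to give $v(\eta)\pm i$ modulo $N$, for $1\le i\le r$. Hence $c_\eta(t)=0$ unless $N\mid v(\eta)$ at all those places. This leaves finitely many classes.

By \eqref{eq:period}, we may assume that $\Delta_0(t)=1$. Choose $\Theta^*$ as in Lemma \ref{lem:x}(2), and translate it by an element $g$ as in Lemma \ref{lem:x}(3). Let $K_\infty$ be the standard maximal compact subgroup of $H(F_\infty)$. The function
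\[
k\mapsto\int J_0(\bx(x)kg)\,\overline{\omega(k)\varphi_\infty(x_{r'})}\,dx
\]
on $K_\infty$ is nonzero and left invariant under the diagonal subgroup. So there is a $K_\infty$-finite function $\phi$ with the same invariance whose inner product $D_0$ with it is nonzero. The data $g$, $\phi$ and $D_0$ do not depend on $t$.

Let $\cM(s)$ be the Mellin transform of $\cR$ in Proposition \ref{prop:RS}. That proposition and \eqref{eq:W} give
\begin{equation}\label{eq:res}
\lim_{s\to0}s\cM(s)=-C_0D_0\,\nu(t)\,c_0(t),\qquad C_0>0.
\end{equation}

We now compute $\cM(s)$ directly, for $\operatorname{Re}s$ large. We have $W^*_{\eta b^N}(h)=W^*_\eta(z(b^\ell)h)$ for $b\in F^\times$. So the sum over $\eta\in F^\times$ and the integral over $F^\times\backslash\A^\times$ combine into $1/N$ times a sum over $F^\times/F^{\times N}$ of integrals over $\A^\times$. By \eqref{eq:scale}, Lemma \ref{lem:x}(2), \eqref{eq:W} and \eqref{eq:period}, the integral for $\eta$ is $\nu(t)c_\eta(t)$ times the product of two factors.

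The finite factor is
\[
\int_{\A_f^\times}\Delta_\eta(a^{Ne_0}t)\,|a|^{\ell s}\,d^\times a .
\]
At each place, $\Delta_\eta$ imposes a lower bound on $v(a)$, and this bound is $0$ for almost all $v$. So the finite factor is $\zeta_F(\ell s)$ times an exponential function of $s$.

For the archimedean factor, choose $b\in F_\infty^\times$ with $b^N=\eta$. Then $J_\eta(h)=|b|^{-\ell\sigma}J_1(z(b^\ell)h)$. So this factor is $|b|^{-\ell s}D(s)$, where
\[
D(s)=\int_{F_\infty^\times}\int_{K_\infty}\int J_1(z(a^\ell)\bx(x)kg)\,\overline{\omega(k)\varphi_\infty(x_{r'})\,\phi(k)}\,|a|^{\ell(s-\sigma)}\,dx\,dk\,d^\times a .
\]
We obtain real numbers $\lambda_\eta$ such that
\[
\cM(s)=\frac{\nu(t)}N\,\zeta_F(\ell s)D(s)\sum_\eta c_\eta(t)e^{\lambda_\eta s}.
\]

Let $r_2$ be the number of infinite places. By Lemma \ref{lem:x}(1), $D(s)$ is holomorphic for $\operatorname{Re}s>0$, and $D(s)=O(s^{-r_2})$ as $s\to0^+$. The function $\zeta_F$ vanishes to order $r_2-1$ at $0$. Hence $s\,\zeta_F(\ell s)D(s)$ is bounded as $s\to0^+$, and it converges along some sequence. This sequence and its limit do not depend on $t$. Taking the limit in \eqref{eq:res} along it proves the theorem.
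\end{proof}

\section{The coefficients on $G'$}

Fix a datum $\Psi'$ for $G'$, with normalized coefficients $c'_\xi$. For pairwise coprime squarefree $m_1,\dots,m_{r'}\in\fo$, define
\[
\tau(m_1,\dots,m_{r'})=c'_{\xi(m)}(1)\prod_{k=1}^{r'}|m_k|^{\sigma_k},\qquad
\sigma_k=\sum_{i=1}^k\Bigl(\frac12-\frac iN\Bigr),
\]
where $\xi(m)$ is given by \eqref{eq:index}. In rank one, this is the usual normalization of theta coefficients.

The plan is as follows. We first realize $\tau$ as a degenerate coefficient on $G$, so that Theorem \ref{thm:average} applies. We then list the terms that survive in the sum. Finally, we evaluate each of them by the Hecke relations.

Let $w=w_{2e_0}$ in Case C and $w=w_{e_0-e_r}w_{e_0+e_r}$ in Case D. Then $w$ normalizes $T'$ and $U'$, and $w_0=ww_0'$. The positive roots inverted by $w$ are those involving $e_0$.

\subsection{Extension of the datum}

\begin{lemma}\label{lem:extend}
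There are a datum $\Psi$ for $G$ and a constant $\kappa'>0$ such that $c_{(0,\xi')}(1)=\kappa'c'_{\xi'}(1)$ for every index $\xi'$ with entries in $\fo$.
\end{lemma}

\begin{proof}
We have $Y=\Z\alpha_0^\vee\oplus Y'$ and $\Lambda=\Z N\alpha_0^\vee\oplus\Lambda'$. For $b\in F_S^\times$ and $t'\in\tT'(F_S)$, put
\[
\Psi(b^{\alpha_0^\vee}t')=\begin{cases}\Psi'(w^{-1}t'w)&\text{if }b\in\fo^\times F_S^{\times N},\\0&\text{otherwise.}\end{cases}
\]
For such $b$ and for $u\in\fo^\times$, we have $(u,b)_S^Q=1$. It follows that $\Psi$ is a datum.

Write $U=U_PU'$, where $U_P$ is the unipotent radical of $P$. The character $\psi_{(0,\xi')}$ is trivial on $U_P$. In the integral $Z_{(0,\xi')}(s)$, integrate first over $U_P(\A^S)$. By the Gindikin--Karpelevich formula, the result on $\tG'(\A^S)$ is the section attached to $\Psi'$, multiplied by the product \eqref{eq:GK} for $w$ and $S$. The parameter $s'$ of this section is the restriction of $w^{-1}s$ to $T'$.

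Thus $Z_{(0,\xi')}(s)$ is $Z'_{\xi'}(s')$ times that product. At $s^\circ$, the product has only the simple pole coming from $\alpha_0$, and its residue is positive. Now apply Proposition \ref{prop:c}.
\end{proof}

\subsection{The terms that survive}

Let $\mathcal K=\{\pm1,\dots,\pm r'\}$. For $k\in\mathcal K$, put
\[
y_k=ke_0+e_1+\dots+e_{|k|}\in Y .
\]
Note that $(y_j|y_k)=Q(jk+\min(|j|,|k|))$.

A \emph{factorization of $m$} is a family $\bd=(d_k)_{k\in\mathcal K}$ in $\fo$ with $d_kd_{-k}=m_k$. Sums over $\bd$ run over representatives for the factorizations modulo units. For $u\in\fo^\times$, define the index
\[
\xi(\bd,u)=\Bigl(\prod_kd_k^{y_k}\Bigr)(u,1,\dots,1).
\]
Its last $r$ entries form $\xi(m)$.

\begin{lemma}\label{lem:terms}
We have
\[
c_{(0,\xi(m))}(1)=\kappa\sum_{\bd}\ \sum_{u\in\fo^\times/\fo^{\times N}}c_{\xi(\bd,u)}(1).
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:average} with $t=\prod_{k>0}m_k^{y_k}$. This gives
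\[
c_{(0,\xi(m))}(1)=\kappa\sum_{\eta\in F^\times/F^{\times N}}c_{(\eta,\xi(m))}(1).
\]
Let $v\notin S$. Choose $k$ so that $v\mid m_k$, or put $k=0$ if $v$ divides no $m_i$. The coweight of $(\eta,\xi(m))$ at $v$ has the form $\lambda=\lambda_0e_0+e_1+\dots+e_k$, with $\lambda_0\in\Z$.

The coordinates of $\lambda+\rho^\vee$ are $N/2+\lambda_0$, followed by the numbers $N/2-i$ with $0\le i\le r$ and $i\ne k$. By Corollary \ref{cor:vanish}, the term vanishes if $\lambda_0\equiv\pm i\pmod N$ for one of these $i$. The integers $\pm i$ with $0\le i\le r$ cover all residues modulo $N$. So a nonzero term has $\lambda_0\equiv\pm k$.

For $k\ge1$, the two signs give different residues, since $2k<N$. The signs at the primes dividing the $m_k$ determine $\bd$. As $\fo$ is principal, the class of $\eta$ is then determined up to $\fo^\times$.
\end{proof}

\subsection{Evaluation of the terms}

\begin{lemma}\label{lem:reduce}
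Let $k\in\mathcal K$, let $u\in\fo^\times$, and let $d$ and the $d_j$ for $j<k$ be pairwise coprime and squarefree. Put $\xi=(\prod_{j<k}d_j^{y_j})(u,1,\dots,1)$. For $t\in\tT(F_{S_f})$,
\[
c_{d^{y_k}\xi}(t)=\epsilon_{k,u}(d)\,|d|^{-\sigma_{|k|}}\prod_{i=1}^{|k|}\overline{\gamma_{Qi}(d)}\ \prod_{j<k}\leg{d_j}{d}^{-(y_j|y_k)}c_\xi\bigl(t_k(d)\,t\bigr).
\]
Here $\epsilon_{k,u}$ is $S$-local, and $t_k(d)=(d^y)_{S_f}$ for some $y\in Y$ that depends only on $k$.
\end{lemma}

\begin{proof}
Put $g_a=|d|^{1/2-\{a/n\}}\gamma_a(d)$ for $n\nmid a$. Write $w_1\cdot y=w_1(y+\rho^\vee)-\rho^\vee$ for a Weyl element $w_1$.

Apply Corollary \ref{cor:global} to the index $d^y\xi$ and a simple root $\alpha$. Its integer $j$ is then $\langle\alpha,y+\rho^\vee\rangle$, and it replaces $y$ by $s_\alpha\cdot y$. Following a reduced word for $w_1$, we pass from $d^y\xi$ to $d^{w_1\cdot y}\xi$. The Gauss sums that we collect are
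\begin{equation}\label{eq:inv}
\prod_{\beta>0,\ w_1\beta<0}g_{(\beta^\vee|y+\rho^\vee)},
\end{equation}
provided that none of these subscripts is divisible by $n$.

A step that subtracts $j\alpha^\vee$ from $y$ also contributes $\leg{d_i}{d}$, for each $i<k$, with exponent $-(y_i|j\alpha^\vee)$. It contributes a power of $\leg ud$ as well, which is $S$-local.

We will choose the steps so that they lead from $y_k$ to an element of $\Lambda$. Since $(Y|\Lambda)\subset n\Z$, the total exponent of $\leg{d_i}{d}$ is then $-(y_i|y_k)$ modulo $n$. Also, $c_{d^y\xi}=c_\xi$ for $y\in\Lambda$, by Proposition \ref{prop:c}. So it remains to choose the steps and to compute \eqref{eq:inv}.

Suppose first that $k<0$. Let $w_1$ move the coordinate $e_0$ past the next $|k|$ coordinates. Then $w_1\cdot y_k=0$. The inverted roots are $e_0-e_i$ for $1\le i\le|k|$. They pair with $y_k+\rho^\vee$ to give $-|k|,\dots,-1$. Hence \eqref{eq:inv} equals
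\[
\prod_{i=1}^{|k|}g_{-Qi}=|d|^{-\sigma_{|k|}}\prod_{i=1}^{|k|}\overline{\gamma_{Qi}(d)}.
\]

Now suppose that $k>0$. Then $w\cdot y_k=y_{-k}-Ne_0$. By the first case, it is enough to show that \eqref{eq:inv} is $S$-local for $w_1=w$ and $y=y_k$.

The roots $e_0\pm e_i$ pair with $y_k+\rho^\vee$ to give, modulo $N$, the numbers $k\pm i$ with $0\le i\le r$ and $i\ne k$. In Case C, this list consists of all nonzero residues, with an extra copy of $k$ and with $2k$ removed. The root $2e_0$ contributes the further factor $g_{N+2k}$. In Case D, the list consists of all nonzero residues, with extra copies of $k$ and $k+N/2$ and with $2k$ removed.

So in both cases, with $a=Qk$, the product \eqref{eq:inv} is
\[
\frac{g_a\,g_{a+n/2}}{g_{2a}}\ \prod_{i=1}^{N-1}g_{Qi}.
\]
Since $g_bg_{-b}=1$, the last product is $1$ or $\gamma_{n/2}(d)$. In the quotient, the powers of $|d|$ cancel, because $\{x\}+\{x+1/2\}=\{2x\}+1/2$. By \eqref{eq:DH}, the quotient equals $\leg4d^{-a}\gamma_{n/2}(d)$. All of these functions are $S$-local.
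\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $N\ge3$, let $F$ contain the $2n$-th roots of unity, and let $\Psi'$ be a datum for $G'$. There is a function $B$ on the finite group $(F_S^\times/F_S^{\times n})^{\mathcal K}$, whose value at the identity is $\tau(1,\dots,1)$, with the following property. For all pairwise coprime squarefree $m_1,\dots,m_{r'}\in\fo$,
\[
\tau(m_1,\dots,m_{r'})=\sum_{\bd}B(\bd)\prod_{k\in\mathcal K}\prod_{i=1}^{|k|}\overline{\gamma_{Qi}(d_k)}\ \prod_{\substack{j,k\in\mathcal K\\ j<k}}\leg{d_j}{d_k}^{-Q(jk+\min(|j|,|k|))},
\]
where $\bd$ runs over the factorizations $m_k=d_kd_{-k}$ modulo units.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:extend} and \ref{lem:terms},
\[
c'_{\xi(m)}(1)=\frac{\kappa}{\kappa'}\sum_{\bd}\sum_uc_{\xi(\bd,u)}(1).
\]
Apply Lemma \ref{lem:reduce} to each $d_k$, in decreasing order of $k$. The powers of the $|d_k|$ cancel the normalizing factor in $\tau$. We obtain the stated formula with
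\[
B(\bd)=\frac{\kappa}{\kappa'}\sum_{u\in\fo^\times/\fo^{\times N}}\Bigl(\prod_k\epsilon_{k,u}(d_k)\Bigr)\,c_{(u,1,\dots,1)}\Bigl(\prod_kt_k(d_k)\Bigr),
\]
where the last product is taken in increasing order of $k$.

The functions $\epsilon_{k,u}$ are $S$-local. By \eqref{eq:period}, multiplying $d_k$ by an $n$-th power in $F_S$ does not change the last factor. So $B(\bd)$ depends only on the classes of the $d_k$ in $F_S^\times/F_S^{\times n}$. The case $m_1=\dots=m_{r'}=1$ gives the value of $B$ at the identity.
\end{proof}

\begin{corollary}
Let $\pi$ be a prime of $\fo$ that lies in $F_S^{\times n}$, and let $m$ be a product of pairwise coprime primes of this kind. With $\pi$ in position $k$,
\begin{align*}
\tau(1,\dots,\pi,\dots,1)&=2\,\tau(1,\dots,1)\prod_{i=1}^k\overline{\gamma_{Qi}(\pi)},\\
\tau(m,1,\dots,1)&=\tau(1,\dots,1)\sum_{de=m}\overline{\gamma_Q(d)\gamma_Q(e)},
\end{align*}
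where $d$ runs over the subproducts of $m$.

For arbitrary pairwise coprime squarefree $m_k$, we have $|\tau(m_1,\dots,m_{r'})|\le C\,2^{b}$. Here $b$ is the number of primes dividing $m_1\cdots m_{r'}$, and $C$ depends only on $\Psi'$.
\end{corollary}

\begin{proof}
In the two identities, every $d_k$ lies in $F_S^{\times n}$, and the exponent for $(j,k)=(-1,1)$ is zero. For the bound, the sum in Theorem \ref{thm:main} has $2^b$ terms, each of absolute value at most $\max|B|$.
\end{proof}

\appendix
\section{A Rankin--Selberg Residue at the Centre of Symmetry}

Let $\tH(\A)$ be the $\ell$-fold cover of $H(\A)=\SL_2(\A)$ with $h(a)h(b)=[a,b]h(ab)$. Here $\ell\ge2$, and $[\ ,\ ]$ is a power of the Hilbert symbol of exact order $\ell$. Let $\hgt$ be the usual height function, with $\hgt(h(a)g)=|a|\hgt(g)$.

Let $I(s)$ be the space of smooth genuine functions $f$ that are left invariant under $U_H(\A)h(F^\times)$ and satisfy
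\[
f(h(a^\ell)g)=|a|^{\ell(1+s)}f(g).
\]
For $f\in I(0)$, put $f_s=f\cdot\hgt^s$. Let $M(s):I(s)\to I(-s)$ be the intertwining operator on $K_\infty$-finite vectors.

\begin{lemma}\label{lem:sign}
The operator $M(0)$ is multiplication by a negative constant.
\end{lemma}

\begin{proof}
Fix $f$ and $g$. Enlarge $S$ so that $g\in\tH(F_S)$ and $f$ is spherical outside $S$. Then
\[
M(s)f_s(g)=\frac{\zeta_F^S(\ell s)}{\zeta_F^S(\ell s+1)}\int_{F_S}f_s(w\,x(b)g)\,db ,
\]
where $w$ is the nontrivial Weyl element. Let $s\to0^+$. The leading coefficient of $\zeta_F^S$ at $0$ is negative, by the class number formula. So the ratio is asymptotic to a negative multiple of $s^{\#S}$.

The measure $\prod_{v\in S}\max(1,|b_v|)^{-1-s}\,db$ has total mass asymptotic to a positive multiple of $s^{-\#S}$. After normalization, it escapes to infinity in every coordinate and equidistributes over $F_S^\times/F_S^{\times\ell}$.

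The quotient of the integrand by the density of this measure is bounded. By \eqref{eq:bruhat}, as all the $|b_v|$ tend to infinity and $s$ tends to $0$, this quotient approaches $p(b^{-1})$, where
\[
p(y)=|y|^{-1}f(h(y)g).
\]
The function $p$ depends only on the class of $y$ modulo $\ell$-th powers. Hence $M(0)f(g)$ is a negative multiple of the average of $p$.

For $u\in\fo^\times$, we have $p(uy)=[u,y]_S^{-1}p(y)$. So only the annihilator of $\fo^\times$ contributes to the average. This annihilator is $\fo^\times F_S^{\times\ell}$, and there $p=f(g)$. Thus $M(0)f(g)=-C_Sf(g)$, where $C_S>0$ depends only on $S$. Since this holds for every large $S$, the constant is the same for all $f$ and $g$.
\end{proof}

\begin{proposition}\label{prop:RS}
Let $\cF$ be a smooth genuine function on $H(F)\backslash\tH(\A)$ of uniform moderate growth. Suppose that its constant term is $f+\cR$, where $f\in I(0)$ and $\cR$ decreases rapidly as the height tends to infinity. Let $\phi$ be a $K_\infty$-finite function on $K_\infty$ that is left invariant under the diagonal subgroup. Then
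\[
\cM(s)=\int_{F^\times\backslash\A^\times}\int_{K_\infty}\cR(h(a^\ell)k)\,\overline{\phi(k)}\,|a|^{\ell(s-1)}\,dk\,d^\times a
\]
converges for $\operatorname{Re}s$ large and continues meromorphically. Moreover,
\[
\lim_{s\to0}s\cM(s)=-C_0\int_{K_\infty}f(k)\overline{\phi(k)}\,dk,
\]
where $C_0>0$ depends only on the cover and the measures.
\end{proposition}

\begin{proof}
Let $f'\in I(0)$ be $K_\infty$-finite, and let $E'(s)$ be its Eisenstein series. Let $\wedge^XE'(s)$ be the truncation at a large height $X$. It decreases rapidly and is holomorphic at $s=0$, by \textbf{E1}. For $\operatorname{Re}s$ large, unfolding gives
\[
\int_{[H]}\cF\,\overline{\wedge^XE'(\bar s)}=\int_{\hgt\le X}(f+\cR)\,\overline{f'_{\bar s}}-\int_{\hgt>X}(f+\cR)\,\overline{M(\bar s)f'_{\bar s}} .
\]
The integrals on the right are over $U_H(\A)h(F^\times)\backslash H(\A)$.

Normalize the pairing on $I(0)$ by $\int_{\hgt\le1}f\,\overline{f'_{\bar s}}=\langle f,f'\rangle/s$. The integrals of $\cR$ over $\hgt>X$ are holomorphic wherever $M(s)$ is. So $\int\cR\,\overline{f'_{\bar s}}$ continues meromorphically. Up to a function holomorphic at $0$, it equals
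\[
-\frac{X^s}{s}\langle f,f'\rangle+\frac{X^{-s}}{s}\bigl\langle f,\ \hgt^{\bar s}M(\bar s)f'_{\bar s}\bigr\rangle .
\]
Write $M(0)=-C$, with $C>0$ by Lemma \ref{lem:sign}. The residue at $0$ is then $-(1+C)\langle f,f'\rangle$.

We now choose $f'$. Enlarge $S$ so that $\cF$ is spherical outside $S$. Let $\mathcal J$ be the product of the groups $H(\cO_v)$ for $v\notin S$ and deep congruence subgroups at $S_f$ that fix $\cF$. Let $f'\in I(0)$ be the right $\mathcal J$-invariant function that equals $\phi$ on $K_\infty$ and is supported on the open and closed set
\[
\mu_\ell\,U_H(\A)\,h(F^\times)\,h(\A^{\times\ell})\,K_\infty\mathcal J .
\]
This function is well defined. Indeed, an element of $F^\times$ that is an $\ell$-th power at $S$, and whose valuations elsewhere are divisible by $\ell$, is an $\ell$-th power in $F$.

For this $f'$, there is a constant $C_{\mathcal J}>0$ such that
\[
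\int\cR\,\overline{f'_{\bar s}}=C_{\mathcal J}\cM(s),\qquad
\frac{\langle f,f'\rangle}s=C_{\mathcal J}\int_{|a|\le1}|a|^{\ell s}\,d^\times a\int_{K_\infty}f\,\overline\phi\,dk .
\]
The constant $C_{\mathcal J}$ cancels, and the proposition follows.
\end{proof}

\end{document}
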